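\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bo}[1]{\mathbf{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\allowdisplaybreaks

\begin{document}

\title{Degrees of Freedom of Spatially Correlated MIMO Broadcast Channels with Statistical CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the degrees of freedom (DoF) of the multiple-input multiple-output (MIMO) broadcast channel in which an $M$-antenna base station knows only the transmit covariance matrices of the users. For single-antenna users with rank-$r$ eigenspaces in general position, zero-forcing the eigenspaces yields $\lceil M/r\rceil$ DoF. We show that, over quasi-static Rayleigh fading, the sum DoF is at most $M-r+1$ and tends to this value as the number of users grows. More generally, if user $k$ has $N_k$ antennas and rank $r_k\ge N_k$, every DoF tuple satisfies $\sum_k d_k/(M-r_k+N_k)\le1$, and this bound is approached whenever the individual demands are small. Achievability holds for almost all eigenspaces, and for almost all path angles on any analytic array. It uses a linear space-time code that aligns the nulling constraints of all users. For a uniform linear array, we give codes that approach $M$ DoF within any fixed fraction, with a length independent of $M$ and a number of users linear in $M$. For two paths per user and any $K\ge M/2$ users, we determine the sum DoF to be $2KM/(2K+M)$ up to $O(\sqrt M)$.
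\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{base} station (BS) with $M$ antennas can deliver $M$ interference-free streams to single-antenna users if it has perfect channel state information at the transmitter (CSIT) \cite{Caire03}. Without CSIT, and under independent and identically distributed (i.i.d.) fading, only one degree of freedom (DoF) remains \cite{Huang12,Vaze12}.

Statistical CSIT lies between these extremes. Covariance matrices change slowly and are much cheaper to acquire than channel realizations. When scattering is limited, the covariance matrix of a user has rank $r<M$, so the BS knows an $r$-dimensional eigenspace that contains the channel. A beam orthogonal to this eigenspace never reaches the user. Protecting a user in this way takes $r$ of the $M$ spatial dimensions, and about $M/r$ users can be served together. Whether this factor-$r$ loss is fundamental is part of the open problem of finding the DoF of the $K$-user broadcast channel with transmit correlation.

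In this paper, we show that the loss is additive rather than multiplicative when the users are many and the fading is slow. The BS sends a space-time frame. Each user combines its received symbols with a temporal filter determined by $r-1$ of its $r$ paths. The frame is designed so that these paths vanish at the filter output, and the remaining path delivers a data symbol. Because the filters are polynomial functions of the paths, the nulling constraints of all users follow from a few polynomial identities. They cost about $r-1$ antennas in total, regardless of the number of users.

We prove a matching outer bound, which gives the limit $M-r+1$ for the sum DoF. We also obtain the many-user DoF region for arbitrary ranks and multi-antenna users. We then turn to finite user populations. We derive a second outer bound and construct short codes for the uniform linear array (ULA). For two-path channels, these agree to first order in $M$ at every user load.

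\emph{Related Works and Our Contributions:} Separating users by their eigenspaces underlies joint spatial division and multiplexing \cite{Adhikary13}, beam division multiple access \cite{Sun15}, transmit correlation diversity \cite{Nam17}, and pathwise zero-forcing \cite{Thomas18}. The closest work is that of Zhang, Ngo, Yang, and Nosratinia \cite{Zhang22}, who studied our channel model with overlapping eigenspaces. With channel knowledge at the receivers, they gave inner and outer bounds for two users and an inner bound for $K$ users. For single-antenna users with eigenspaces in general position, we know of no earlier scheme that exceeds $\lceil M/r\rceil$ DoF. Blind interference alignment \cite{Jafar12,Gou11blind} also works without feedback, but it needs staggered coherence patterns or antenna switching, and our model has neither. The finite-state compound broadcast channel was studied in \cite{Weingarten07,Gou11,MaddahAli09}. There the channel of a user takes finitely many known values, whereas here it ranges over a whole subspace.

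Our proofs build on several known ideas. Choosing receive filters so that the protected directions align at the transmitter goes back to \cite{Weingarten07,Gou11}. The near-invariance of spaces of monomials under multiplication is the mechanism of Cadambe and Jafar \cite{Cadambe08}. We apply it across users rather than across channel states. The first outer bound couples the channels of the users in the spirit of Sato \cite{Sato78}, and reduces the problem to the no-CSIT bound of \cite{Huang12,Vaze12}. The second adapts the compound channel argument of \cite{Weingarten07}. The new elements are the codes, the coupling, and the resulting DoF characterizations.

\emph{Notations:} Vectors and matrices are set in bold, and $(\cdot)^T$, $(\cdot)^H$, and $\otimes$ stand for transpose, Hermitian transpose, and Kronecker product. We write $\jmath=\sqrt{-1}$. A noise vector is called standard if its entries are i.i.d.\ $\mathcal{CN}(0,1)$. Inside entropies and mutual informations, a signal without a time index means its whole sequence. In the proofs of the outer bounds, $O(n)$ is a term bounded by $n$ times a constant that depends on neither the code nor the power $P\ge2$.

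\emph{Outline:} Section~\ref{sec:model} sets up the model. Section~\ref{sec:align} constructs the space-time code, and Section~\ref{sec:region} determines the many-user DoF region. Section~\ref{sec:finite} treats finite user populations. Section~\ref{sec:num} evaluates the bounds, and Section~\ref{sec:conc} closes with the remaining open cases. All proofs are collected in the appendices.

\section{Correlated Broadcast Channel Model}\label{sec:model}

A BS with $M$ antennas sends independent, uniformly distributed messages $W_1,\ldots,W_K$ to $K$ users. User $k$ has $N_k$ antennas and observes
\begin{equation}\label{eq:model}
\bo y_k[t]=\bo H_k[t]\bo x[t]+\bo e_k[t],\qquad \bo H_k[t]=\bo G_k[t]\bo V_k^T
\end{equation}
for $t=1,\ldots,n$. The noise is standard and i.i.d.\ over time, and $\sum_t\E\|\bo x[t]\|^2\le nP$. The fixed matrix $\bo V_k=[\bo v_{k,1},\ldots,\bo v_{k,r_k}]\in\C^{M\times r_k}$ has full column rank, and we call its columns the \emph{paths} of user $k$. The gain matrix $\bo G_k\in\C^{N_k\times r_k}$ has i.i.d.\ zero-mean circularly symmetric Gaussian rows with an arbitrary positive definite covariance. The transmit covariance matrix $\bo R_k=\E\{\bo H_k^H\bo H_k\}/N_k$ thus has rank $r_k$, and we refer to the span of the paths as the \emph{eigenspace} of the user. We assume $N_k\le r_k$ and define
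\begin{equation}
q_k=r_k-N_k,\qquad M_k=M-q_k .
\end{equation}

The gains are constant over blocks of $T$ symbols, and independent across blocks and users. The value $T=\infty$ means quasi-static fading, in which one realization lasts for the whole codeword. User $k$ knows $\bo H_k$. The BS knows the channel statistics, but it has no knowledge of the gains and receives no feedback.

A rate tuple is $\epsilon$-achievable if, for all large $n$, there is a code with these rates in which every user errs with probability at most $\epsilon$, averaged over messages, fading, and noise. A tuple $(d_1,\ldots,d_K)$ is achievable if, for every $\epsilon>0$, there are $\epsilon$-achievable rates with $\liminf_{P\to\infty}R_k(P)/\log P\ge d_k$ for all $k$. The DoF region $\cD$ is the closure of the set of achievable tuples, and it is convex by time sharing. The sum DoF is $D=\max_{\cD}\sum_k d_k$.

Our outer bounds hold for arbitrary paths. The inner bounds use the following notion of general position.

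\begin{assumption}\label{as:gen}
The paths are $\bo v_{k,i}=\bo v(\theta_{k,i})$, where $\bo v:\Theta\to\C^M$ is real-analytic on a connected open set $\Theta\subset\mathbb R^p$ and has linearly independent entries. The parameters $\theta_{k,i}$ are drawn once from a joint density and then held fixed.
\end{assumption}

Below, ``almost surely'' refers to the draw of these parameters.

\begin{remark}
Taking $\Theta=\C^M$ and $\bo v(\theta)=\theta$ gives generic eigenspaces with arbitrary eigenvalues. Taking $\bo v$ to be the response of an antenna array gives the multipath model with known angles and unknown gains. For the half-wavelength ULA, we parametrize a path by $z=e^{-\jmath\pi\sin\theta}$, $|\theta|<\pi/2$, and write
\begin{equation}\label{eq:ula}
\bo v(z)=[1,z,\ldots,z^{M-1}]^T .
\end{equation}
\end{remark}

Assumption~\ref{as:gen} enters through the following standard fact.

\begin{lemma}\label{lm:eval}
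Let $\cF$ be a vector space of complex-valued real-analytic functions on a connected open set, with $\dim\cF\ge S$. For almost all points $\omega_1,\ldots,\omega_S$, the map $F\mapsto(F(\omega_1),\ldots,F(\omega_S))$ takes $\cF$ onto $\C^S$.
\end{lemma}
\begin{IEEEproof}
The argument is given in Appendix~\ref{app:basic}.
\end{IEEEproof}

In particular, any $M$ paths are linearly independent almost surely. Suppose that $N_k=1$ and $r_k=r$ for all $k$. A nonzero beam can then avoid the eigenspaces of $s-1$ users if and only if $(s-1)r<M$. Statistical zero-forcing therefore achieves
\begin{equation}\label{eq:zf}
D^{\mathrm{ZF}}=\min\{K,\lceil M/r\rceil\}
\end{equation}
for every $T$. This is our benchmark.

\section{Space-Time Alignment Across Users}\label{sec:align}

In this section, we define the codes used throughout the paper and construct them for an arbitrary array.

\subsection{Aligned Codes}

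Suppose that the BS sends a frame $\bo X\in\C^{M\times\tau}$ within one coherence block. If user $k$ applies a temporal filter $\bo f\in\C^\tau$, it obtains a noisy version of $\bo G_k\bo V_k^T\bo X\bo f$. This vector depends on the $r_k$ numbers $\bo v_{k,i}^T\bo X\bo f$. If $q_k$ of them vanish, the user can solve for the other $N_k$.

\begin{definition}
An \emph{aligned code} of length $\tau$ with $S$ streams consists of a subspace $\cX\subset\C^{M\times\tau}$ and, for each stream $s$, a user $k(s)$, a filter $\bo f_s$, a set $\cZ_s$ of $q_{k(s)}$ path indices, and a path index $i(s)\notin\cZ_s$. These must satisfy the following conditions.
\begin{itemize}
\item[C1)] $\bo v_{k(s),i}^T\bo X\bo f_s=0$ for all $s$, all $i\in\cZ_s$, and all $\bo X\in\cX$.
\item[C2)] The map $\bo X\mapsto(\bo v_{k(s),i(s)}^T\bo X\bo f_s)_{s=1}^S$ takes $\cX$ onto $\C^S$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lm:code}
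Suppose that an aligned code of length $\tau$ gives $S_k$ streams to user $k$. If $T=\infty$ or $\tau$ divides $T$, then $d_k=S_k/\tau$ is achievable for all $k$ simultaneously. For any other $T\ge\tau$, the same holds with the additional factor $1-\tau/T$.
\end{lemma}
\begin{IEEEproof}
The argument is given in Appendix~\ref{app:basic}.
\end{IEEEproof}

\subsection{Polynomial Construction}

We first illustrate the construction for the ULA with $r_k=2$ and $N_k=1$. Let $\bo f(\xi)=[1,\xi,\ldots,\xi^{\tau-1}]^T$, and identify $\bo X$ with the polynomial $F(z,\xi)=\bo v(z)^T\bo X\bo f(\xi)$. A user with paths $z_1,z_2$ and gains $g_1,g_2$ applies $\bo f(z_1)$ and obtains
\begin{equation}
g_1F(z_1,z_1)+g_2F(z_2,z_1)+\text{noise}.
\end{equation}
If $z-\xi$ divides $F$, the first term vanishes for \emph{every} user. The divisible polynomials form a space of dimension $(M-1)(\tau-1)$, so this many users receive one symbol each in $\tau$ slots. The resulting sum DoF tends to $M-1$ as $\tau$ grows. The next theorem extends this to all arrays and ranks.

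\begin{theorem}\label{th:code}
Let Assumption~\ref{as:gen} hold, and let $0\le q<M$ and $m\ge1$ be integers. There are integers $\tau\le M^{q(m-1)}$ and $L$, depending only on $\bo v$, $q$, and $m$, such that
\begin{equation}\label{eq:Ltau}
\frac L\tau\ \ge\ M-q-\frac{q(M-1)}{m}
\end{equation}
and the following holds almost surely. Every set of at most $L$ users with $q_k=q$ admits an aligned code of length $\tau$ with one stream per user.
\end{theorem}
\begin{IEEEproof}
The argument is given in Appendix~\ref{app:code}.
\end{IEEEproof}

The filter of a user depends only on its own paths. Neither $\tau$ nor $L$ depends on $P$, and no two users need to have intersecting or nearby eigenspaces.

\section{DoF Region with Many Users}\label{sec:region}

Theorem~\ref{th:code} shows that nearly $M_k$ DoF can be delivered to a large group of users like user $k$. We now show that this cannot be improved, and that time sharing among groups is optimal.

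\subsection{Outer Bound}

\begin{theorem}\label{th:outer}
Let the paths be arbitrary. Suppose that $T=\infty$, or that for each $k$ the nonzero eigenvalues of $\bo R_k$ are equal. Then every tuple in $\cD$ satisfies
\begin{equation}\label{eq:outer}
\sum_{k=1}^K\frac{d_k}{M-r_k+N_k}\le1 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
The argument is given in Appendix~\ref{app:outer}.
\end{IEEEproof}

The bound has a geometric reason. A uniformly random subspace of dimension $M_k$ meets the eigenspace of user $k$ in a uniformly random subspace of dimension $N_k$. A receiver with $M_k$ antennas and an isotropic channel can therefore imitate user $k$, whatever the eigenspace is.

\subsection{Tightness of the Outer Bound}

\begin{theorem}\label{th:inner}
Let Assumption~\ref{as:gen} hold. For every $\gamma\in(0,1)$, there are $\delta>0$ and $T_0<\infty$ that depend only on $M$, $\bo v$, and $\gamma$, such that the following holds almost surely for all $K$ and all $T_0\le T\le\infty$. The region $\cD$ contains every tuple in $[0,\delta]^K$ with
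\begin{equation}\label{eq:inner}
\sum_{k=1}^K\frac{d_k}{M-r_k+N_k}\le1-\gamma .
\end{equation}
\end{theorem}
\begin{IEEEproof}
The argument is given in Appendix~\ref{app:inner}.
\end{IEEEproof}

Theorems~\ref{th:outer} and \ref{th:inner} characterize the quasi-static DoF region in the limit of many users with small individual demands. Applying them with equal demands gives the sum DoF.

\begin{corollary}\label{co:sum}
Let Assumption~\ref{as:gen} hold, with $T=\infty$, $r_k=r$, and $N_k=N$. Then $D\le M-r+N$ for every $K$, and almost surely
\begin{equation}
\lim_{K\to\infty}D=M-r+N .
\end{equation}
\end{corollary}

For single-antenna users, each unknown path gain beyond the first costs exactly one antenna. For fixed $r$ and large $M$, the gain over \eqref{eq:zf} approaches a factor of $r$. The cases $r=1$ and $r=M$ give the familiar values $M$ and $1$.

\section{Finite User Populations}\label{sec:finite}

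We next ask how many users and how long a frame are needed. In this section, all users have a single antenna.

\subsection{Outer Bound for Finitely Many Users}

\begin{theorem}\label{th:finite}
Let $T$, the paths, and the eigenvalues be arbitrary. Let $\cS$ be a set of users whose paths, taken together, are linearly independent. Then every tuple in $\cD$ satisfies
\begin{equation}\label{eq:finite}
\sum_{k=1}^Kd_k+\sum_{k\in\cS}(r_k-1)d_k\le M .
\end{equation}
\end{theorem}
\begin{IEEEproof}
The argument is given in Appendix~\ref{app:finite}.
\end{IEEEproof}

Averaging \eqref{eq:finite} over all sets of $\lfloor M/r\rfloor$ users gives a bound on the sum DoF.

\begin{corollary}\label{co:finite}
Let Assumption~\ref{as:gen} hold, with $r_k=r$ and $K\ge\lfloor M/r\rfloor$. Then, almost surely,
\begin{equation}\label{eq:finitesum}
D\le\frac{KM}{K+(r-1)\lfloor M/r\rfloor}.
\end{equation}
\end{corollary}

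For $r\ge2$, a sum DoF of $(1-\gamma)M$ with small $\gamma$ therefore requires at least on the order of $M/\gamma$ users. Some form of the many-user limit in Corollary~\ref{co:sum} is thus unavoidable for large arrays.

\subsection{Short Codes for the ULA}

On a ULA, symmetric polynomials give much shorter codes than Theorem~\ref{th:code}, and every path of a user can carry a stream.

\begin{theorem}\label{th:ula}
Let Assumption~\ref{as:gen} hold for the ULA, with $r_k=r=q+1\ge2$. For an integer $m\ge1$, define
\begin{equation}
b=\left\lfloor\frac{M-q}{m+q}\right\rfloor,\qquad \tau=\binom{m+q}{q}.
\end{equation}
If $K\ge b\binom{m+q}{r}$, and $T=\infty$ or $\tau$ divides $T$, then $D\ge bm$ almost surely.
\end{theorem}
\begin{IEEEproof}
The argument is given in Appendix~\ref{app:ula}.
\end{IEEEproof}

For fixed $r$ and $m$, this achieves the fraction $m/(m+r-1)$ of $M$ as $M\to\infty$. The frame length does not depend on $M$, and the number of users is linear in $M$.

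\subsection{Two-Path Channels}

Let $r=2$ and $m\ge2$, and suppose that $m+1$ divides $M-1$. With $K=m(M-1)/2$ and $T$ as in Theorem~\ref{th:ula}, that theorem and Corollary~\ref{co:finite} give
\begin{equation}
\frac{(M-1)m}{m+1}\le D\le\frac{Mm}{m+1}.
\end{equation}
At these loads, the sum DoF is known to within one. A different code covers all the other loads.

\begin{theorem}\label{th:two}
Let Assumption~\ref{as:gen} hold for the ULA, with $r_k=2$ and $K\ge M/2$. Define
\begin{equation}
\Phi=\frac{2KM}{2K+M}.
\end{equation}
Let $\tau\ge2$ be even, and let $T=\infty$ or $\tau$ divide $T$. Then, almost surely,
\begin{equation}\label{eq:two}
\Phi-2\tau-\frac M\tau\ \le\ D\ \le\ \Phi+\frac12
\end{equation}
and the lower bound is achieved by an aligned code of length $\tau$. In particular, $D\ge\Phi-3\sqrt M-4$ for $T=\infty$.
\end{theorem}
\begin{IEEEproof}
The argument is given in Appendix~\ref{app:two}.
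\end{IEEEproof}

For $K\le M/2$, zero-forcing attains the trivial upper bound $D=K$. For larger $K$, the upper bound in \eqref{eq:two} is Corollary~\ref{co:finite}, which holds for every $T$. Using the last part of Lemma~\ref{lm:code} with $\tau$ fixed, and then letting $\tau$ grow, we obtain the large-array limit.

\begin{corollary}\label{co:two}
For the two-path ULA channel under Assumption~\ref{as:gen}, let $M\to\infty$ with $K/M\to\kappa\in(0,\infty)$, and let $T=\infty$ or $T\to\infty$ at any rate. Then, almost surely,
\begin{equation}
\frac DM\to\min\left\{\kappa,\frac{2\kappa}{2\kappa+1}\right\}.
\end{equation}
\end{corollary}

Zero-forcing is thus optimal to first order exactly when $\kappa\le1/2$.

\section{Numerical Results}\label{sec:num}

Table~\ref{tab} evaluates the bounds for a ULA with $M=128$ and single-antenna users. The entries are computed from \eqref{eq:zf}, Theorem~\ref{th:ula}, and Corollary~\ref{co:finite}, with the upper bounds rounded up.

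\begin{table}[!t]
\caption{Sum DoF for a ULA with $M=128$}
\label{tab}
\centering
\begin{tabular}{ccccccc}
\toprule
$r$ & $m$ & $\tau$ & $K$ & $D^{\mathrm{ZF}}$ & Theorem~\ref{th:ula} & Upper bound\\
\midrule
2 & 2 & 3 & 126 & 64 & 84 & 84.9\\
2 & 4 & 5 & 250 & 64 & 100 & 102.0\\
2 & 8 & 9 & 504 & 64 & 112 & 113.6\\
3 & 3 & 10 & 250 & 43 & 75 & 95.9\\
3 & 7 & 36 & 1176 & 43 & 98 & 119.5\\
4 & 2 & 10 & 125 & 32 & 50 & 72.4\\
4 & 5 & 56 & 1050 & 32 & 75 & 117.3\\
\bottomrule
\end{tabular}
\end{table}

With two paths, a frame of three symbols already raises the sum DoF from $64$ to $84$, which is within one of the optimum for $126$ users. With more paths the relative gain is larger, but a gap to the upper bound remains at finite $K$. Small arrays benefit as well: for $M=6$, $r=2$, and $K=10$, a frame of five symbols gives $4$ DoF instead of $3$. These are high-SNR figures. The precoder inverts an interpolation matrix, and we make no claim about the SNR at which the gains appear.

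\section{Conclusion}\label{sec:conc}

We determined the many-user DoF region of the quasi-static MIMO broadcast channel with statistical CSIT and eigenspaces in general position. For rank $r$ and single-antenna users, the sum DoF tends to $M-r+1$, whereas zero-forcing gives $\lceil M/r\rceil$. For the two-path ULA channel, we also determined the sum DoF to first order in $M$ at every load. Two questions remain open. We have not found the exact DoF at finite $K$, and for $r\ge3$ our finite-$K$ bounds do not match to first order. We also do not know whether \eqref{eq:outer} holds for finite $T$ when the nonzero eigenvalues are unequal.

\appendices

\section{Proofs of Lemmas~\ref{lm:eval} and \ref{lm:code}}\label{app:basic}

For Lemma~\ref{lm:eval}, pick linearly independent $F_1,\ldots,F_S\in\cF$. The vectors $(F_1(\omega),\ldots,F_S(\omega))$ span $\C^S$ as $\omega$ varies, so $\det[F_i(\omega_j)]$ is not identically zero. This determinant is real-analytic on a connected open set, and hence its zero set has measure zero.

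For Lemma~\ref{lm:code}, C2 gives matrices $\bo X_s\in\cX$ that map to the standard basis of $\C^S$. The BS sends $\bo X=\sum_su_s\bo X_s$, where the $u_s$ are symbols of independent zero-mean codebooks with power $cP$. The constant $c>0$ depends only on the $\bo X_s$ and is chosen to meet the power constraint.

Fix a stream $s$ and let $k=k(s)$. Let $\bo G'$ be the $N_k\times N_k$ matrix formed by the columns of $\bo G_k$ outside $\cZ_s$. By C1, the output of the filter $\bo f_s$ is
\begin{equation}
\bo G'\big(\bo v_{k,i}^T\bo X\bo f_s\big)_{i\notin\cZ_s}+\|\bo f_s\|\,\bo e
\end{equation}
with $\bo e$ standard. The user inverts $\bo G'$ and keeps the entry $i(s)$. It obtains $u_s$ plus Gaussian noise of a known variance $\sigma_s^2$ that does not depend on $P$. Since $\bo G'$ is a nondegenerate Gaussian matrix, $\E\log|\det\bo G'|$ is finite. By Cramer's rule, $\E\log(1+\sigma_s^2)$ is finite as well.

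For finite $T$, the stream supports the ergodic rate $\E\log(1+cP/\sigma_s^2)\ge\log P-O(1)$ per frame. For $T=\infty$, choose $\sigma^2$ such that $\max_s\sigma_s^2\le\sigma^2$ with probability at least $1-\epsilon/2$, and use any rate below $\log(1+cP/\sigma^2)$ per frame. In both cases, each stream gives one DoF per frame. Finally, a block of length $T$ holds $\lfloor T/\tau\rfloor\ge(1-\tau/T)T/\tau$ frames.

\section{Proof of Theorem~\ref{th:code}}\label{app:code}

Let $\cA_m$ be the space of functions on $\Theta$ spanned by all products of $m$ entries of $\bo v$, where $\cA_0$ consists of the constants. Let $a_m=\dim\cA_m$. We need a weak form of Macaulay's growth bound \cite{Macaulay27}, which we prove for completeness.

\begin{lemma}\label{lm:growth}
For $m\ge1$, we have $m\,a_m\le(M+m-1)\,a_{m-1}$.
\end{lemma}
\begin{IEEEproof}
Order the monomials $\bo v^\alpha$ of each degree lexicographically. Call a monomial standard if, as a function on $\Theta$, it is not a linear combination of smaller monomials of the same degree. The standard monomials of degree $m$ form a basis of $\cA_m$. Multiplying a linear relation by an entry of $\bo v$ preserves the order, so every divisor of a standard monomial is standard.

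Now sum $\alpha_i$ over all $i$ and all standard $\alpha$ of degree $m$. The total is $m\,a_m$. A nonzero term equals $\beta_i+1$, where $\beta$ is the standard exponent obtained by lowering $\alpha_i$ by one. Each pair $(\beta,i)$ arises at most once. The total is therefore at most $\sum_\beta\sum_i(\beta_i+1)=(m-1+M)\,a_{m-1}$.
\end{IEEEproof}

Let the entries of the vector $\boldsymbol\phi(\theta)$ form a basis of $\cA_{m-1}$. Set $\tau=a_{m-1}^q\le M^{q(m-1)}$ and
\begin{equation}
\bo f(\theta_1,\ldots,\theta_q)=\boldsymbol\phi(\theta_1)\otimes\cdots\otimes\boldsymbol\phi(\theta_q)\in\C^\tau
\end{equation}
with $\bo f=1$ if $q=0$. Let $\cX$ be the space of all $\bo X\in\C^{M\times\tau}$ such that
\begin{equation}\label{eq:ident}
\bo v(\theta_i)^T\bo X\bo f(\theta_1,\ldots,\theta_q)=0\quad\text{on }\Theta^q,\quad i=1,\ldots,q .
\end{equation}
For fixed $i$, the left side of \eqref{eq:ident} lies in the tensor product of one copy of $\cA_m$ and $q-1$ copies of $\cA_{m-1}$. The $i$th identity thus imposes at most $a_ma_{m-1}^{q-1}$ linear conditions on $\bo X$. By Lemma~\ref{lm:growth},
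\begin{equation}
L\triangleq\dim\cX\ge\tau\Big(M-q\frac{a_m}{a_{m-1}}\Big)\ge\tau\Big(M-q\frac{M+m-1}{m}\Big)
\end{equation}
which is \eqref{eq:Ltau}.

Give user $k$ the filter $\bo f(\theta_{k,1},\ldots,\theta_{k,q})$, the set $\cZ=\{1,\ldots,q\}$, and the path index $q+1\le r_k$. Then C1 follows from \eqref{eq:ident}. To check C2, associate with $\bo X$ the function
\begin{equation}
F_{\bo X}(\theta_1,\ldots,\theta_{q+1})=\bo v(\theta_{q+1})^T\bo X\bo f(\theta_1,\ldots,\theta_q).
\end{equation}
The entries of $\bo v(\theta_{q+1})\otimes\bo f(\theta_1,\ldots,\theta_q)$ are linearly independent functions, so the map $\bo X\mapsto F_{\bo X}$ is injective. Hence $\{F_{\bo X}:\bo X\in\cX\}$ is an $L$-dimensional space of real-analytic functions on $\Theta^{q+1}$. The map in C2 evaluates these functions at one point per user, and the points have a joint density. By Lemma~\ref{lm:eval}, the map is almost surely onto for any given set of at most $L$ users. There are finitely many such sets, so this holds for all of them at once.

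\section{Proof of Theorem~\ref{th:outer}}\label{app:outer}

We use the following comparison here and in Appendix~\ref{app:finite}.

\begin{lemma}\label{lm:comp}
Let $\bo s[t]=\bo B[t]\bo x[t]+\bo e'[t]$ and $\bo y[t]=\bo A[t]\bo B[t]\bo x[t]+\bo e[t]$, with independent standard noises. Let $\Omega$ determine all the matrices and be independent of the messages, the input, and the noises. If $U$ and $V$ are functions of the messages and the input, then
\begin{multline}
I(U;\bo y|V,\Omega)\le I(U;\bo s|V,\Omega)\\
+\sum_t\E\log\det(\bo I+\bo A[t]\bo A[t]^H).
\end{multline}
\end{lemma}
\begin{IEEEproof}
By the chain rule, $I(U;\bo y|V,\Omega)\le I(U;\bo s|V,\Omega)+I(U;\bo y|\bo s,V,\Omega)$. Since $\bo y-\bo A\bo s=\bo e-\bo A\bo e'$, the last term is at most $h(\bo e-\bo A\bo e'|\Omega)-h(\bo e)$, which equals the stated sum.
\end{IEEEproof}

Consider a code of length $n$ with rates $R_k$ and error probabilities at most $\epsilon$.

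\emph{Step 1: Reduction to equal eigenvalues.} Let $\cU_k$ be the row space of $\bo V_k^T$. Let $\mu_k$ be the law of $\bo H_k$. Let $\mu_k'$ be the law of a matrix whose rows are i.i.d.\ isotropic Gaussian vectors in $\cU_k$, with the same total power. If the nonzero eigenvalues of $\bo R_k$ are equal, then $\mu_k'=\mu_k$.

Otherwise $T=\infty$, and the error probability of user $k$ is the mean of a $[0,1]$-valued function of $\bo H_k$. Both laws have positive densities on the same space. Under $\mu_k'$, the error probability is therefore at most
\begin{equation}
\eta_k(\epsilon)=\inf_{c>0}\big\{c\epsilon+\mu_k'(d\mu_k'/d\mu_k>c)\big\}.
\end{equation}
This bound does not depend on $n$ or $P$, and it tends to zero with $\epsilon$.

In either case, we may assume that $\bo H_k$ has law $\mu_k'$ and that all error probabilities are at most some $\eta=\eta(\epsilon)$, with $\eta\to0$ as $\epsilon\to0$. Fano's inequality gives
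\begin{equation}\label{eq:fano}
(1-\eta)nR_k\le I(W_k;\bo y_k|\bo H_k)+1 .
\end{equation}

\emph{Step 2: Coupling.} In each block, draw an independent Haar-distributed $M\times M$ unitary matrix $\bo Q$. Define $\bo s[t]=\bo Q[t]\bo x[t]+\bo e'[t]$ with standard noise. Let $\bo Q_a$ and $\bo s_a$ denote the first $a$ rows of $\bo Q$ and $\bo s$.

The row space of $\bo Q_{M_k}$ is a uniformly distributed subspace of dimension $M_k$. With probability one, its intersection with $\cU_k$ has dimension $M_k+r_k-M=N_k$. The law of this intersection is invariant under all unitary maps that preserve $\cU_k$. It is therefore uniform over the $N_k$-dimensional subspaces of $\cU_k$. The row space of $\bo H_k$ has the same law under $\mu_k'$. We may thus draw $\bo H_k$ from its conditional law given that its row space equals the intersection. This does not change the law of $\bo H_k$, so \eqref{eq:fano} remains valid.

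Now $\bo H_k=\bo A\bo Q_{M_k}$ with $\bo A\bo A^H=\bo H_k\bo H_k^H$. Lemma~\ref{lm:comp} yields
\begin{equation}\label{eq:virt}
(1-\eta)nR_k\le I(W_k;\bo s_{M_k}|\bo Q)+O(n).
\end{equation}

\emph{Step 3: The isotropic channel.} This step is the no-CSIT bound of \cite{Huang12,Vaze12}, which we reprove in the form needed for any $T$. Let $\cW_a$ be the collection of messages of the users with $M_k\le a$, with $\cW_0$ empty. Define
\begin{equation}
\varphi_a(j)=h(\bo s_j|\cW_a,\bo Q)-jn\log(\pi e)\ge0 .
\end{equation}
Because the messages are independent,
\begin{align}
\sum_{k:M_k=a}I(W_k;\bo s_a|\bo Q)&\le I(\cW_a;\bo s_a|\cW_{a-1},\bo Q)\notag\\
&=\varphi_{a-1}(a)-\varphi_a(a).\label{eq:class}
\end{align}
The law of $\bo Q$ is invariant under row permutations, and $\bo Q$ is independent of the messages and the input. The conditional entropy of a set of rows of $\bo s$, given $\cW_a$ and $\bo Q$, thus depends only on the number of rows. Han's inequality \cite[Sec.~17.6]{Cover06} states that the entropy per element, averaged over subsets of a given size, does not increase with the size. Hence $\varphi_a(a+1)/(a+1)\le\varphi_a(a)/a$.

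Dividing \eqref{eq:class} by $a$ and summing over $a=1,\ldots,M$, we obtain
\begin{equation}
\sum_k\frac{I(W_k;\bo s_{M_k}|\bo Q)}{M_k}\le\varphi_0(1)\le n\log(1+P).
\end{equation}
Combine this with \eqref{eq:virt} and divide by $n\log P$. Letting $P\to\infty$ and then $\epsilon\to0$ gives \eqref{eq:outer}.

\section{Proof of Theorem~\ref{th:inner}}\label{app:inner}

Let $m=\lceil3M^2/\gamma\rceil$. For $q=0,\ldots,M-1$, Theorem~\ref{th:code} gives integers $\tau_q$ and $L_q$ with $L_q/\tau_q\ge(1-\gamma/3)(M-q)$. Let $\bar\tau=\max_q\tau_q$, and set
\begin{equation}
\delta=\frac{\gamma}{3M\bar\tau},\qquad T_0=\frac{3\bar\tau}{\gamma}.
\end{equation}

Consider the users with $q_k=q$, and the polytope defined by $0\le d_k\le1/\tau_q$ and $\sum_kd_k\le L_q/\tau_q$. At each of its vertices, at most $L_q$ users have $d_k=1/\tau_q$ and the others have $d_k=0$. By Theorem~\ref{th:code}, Lemma~\ref{lm:code}, and time sharing, this polytope scaled by $1-\gamma/3$ is achievable whenever $T\ge T_0$.

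Given a tuple in $[0,\delta]^K$ that satisfies \eqref{eq:inner}, define
\begin{equation}
\lambda_q=\frac{\sum_{k:q_k=q}d_k}{(1-\gamma/3)(M-q)}+\frac{\gamma}{3M}.
\end{equation}
Then $d_k\le\delta\le\lambda_q/\tau_q$ for the users with $q_k=q$, and their sum is at most $\lambda_qL_q/\tau_q$. Their demands are therefore met in a fraction $\lambda_q/(1-\gamma/3)$ of the time. These fractions sum to at most one, because
\begin{equation}
\sum_q\lambda_q\le\frac{1-\gamma}{1-\gamma/3}+\frac\gamma3\le1-\frac\gamma3 .
\end{equation}

\section{Proof of Theorem~\ref{th:finite}}\label{app:finite}

Complete the paths of the users in $\cS$ to a basis of $\C^M$ by the columns of a matrix $\bo V_0$. It has $r_0=M-\sum_{k\in\cS}r_k$ columns. For $k\in\cS\cup\{0\}$, let $\bo u_k[t]=\bo V_k^T\bo x[t]+\bo e_k'[t]$ with independent standard noises. Let $\bo u$ be the stack of these vectors, and let $W_\cS$ be the messages of the users in $\cS$.

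Consider a code with error probabilities at most $\epsilon$. Every $\bo H_k$ is a linear combination of the transposed basis vectors, with Gaussian coefficients. Fano's inequality and Lemma~\ref{lm:comp} thus give $(1-\epsilon)nR_k\le I(W_k;\bo u)+O(n)$. By the independence of the messages and the subadditivity of entropy,
\begin{align}
(1-\epsilon)n\sum_{k\notin\cS}R_k&\le I(\bo x;\bo u|W_\cS)+O(n)\notag\\
&\le\sum_{k\in\cS}I(\bo x;\bo u_k|W_k)+nr_0\log P+O(n).\label{eq:fa}
\end{align}

Fix $k\in\cS$. Take $r_k$ copies of the channel of user $k$, with independent fading and noise and the common input $\bo x$. Their stacked output is $\hat{\bo y}=\hat{\bo G}\bo V_k^T\bo x+\hat{\bo e}$, where $\hat{\bo G}$ is a nondegenerate $r_k\times r_k$ Gaussian matrix in each block. Apply Lemma~\ref{lm:comp} with $\bo B=\hat{\bo G}\bo V_k^T$ and $\bo A=\hat{\bo G}^{-1}$. The correction term is $O(n)$, since $\E\log|\det\hat{\bo G}|$ is finite. Up to terms $O(n)$, we get
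\begin{align}
I(\bo x;\bo u_k|W_k)&\le I(\bo x;\hat{\bo y}|W_k,\hat{\bo G})\notag\\
&\overset{(a)}{\le}r_kI(\bo x;\bo y_k|W_k,\bo G_k)\notag\\
&\overset{(b)}{=}r_k\big[I(\bo x;\bo y_k|\bo G_k)-I(W_k;\bo y_k|\bo G_k)\big]\notag\\
&\overset{(c)}{\le}r_kn\big[\log P-(1-\epsilon)R_k\big].\label{eq:fb}
\end{align}
Here (a) holds because the copies are conditionally independent given the input. Step (b) uses the Markov chain $W_k\to\bo x\to\bo y_k$, and (c) uses the single-antenna capacity bound and Fano's inequality.

Substituting \eqref{eq:fb} into \eqref{eq:fa} gives
\begin{equation}
(1-\epsilon)\Big(\sum_{k\notin\cS}R_k+\sum_{k\in\cS}r_kR_k\Big)\le M\log P+O(1).
\end{equation}
Dividing by $\log P$ and letting $P\to\infty$ and $\epsilon\to0$ yields \eqref{eq:finite}.

\section{Proof of Theorem~\ref{th:ula}}\label{app:ula}

We may assume $b\ge1$. Let $\mathcal P_m$ be the space of symmetric polynomials in $\xi=(\xi_1,\ldots,\xi_q)$ of degree at most $m$ in each variable. Its dimension is $\binom{m+q}{q}$. The next lemma is an instance of the interpolation principle of Chung and Yao \cite{Chung77}.

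\begin{lemma}\label{lm:cy}
Let $B\subset\C$ have $m+q-1$ elements. A polynomial in $\mathcal P_{m-1}$ that vanishes at every $q$-element subset of $B$ is zero.
\end{lemma}
\begin{IEEEproof}
For $Y\subset B$ with $|Y|=m-1$, the polynomial $\prod_{y\in Y}\prod_i(\xi_i-y)$ belongs to $\mathcal P_{m-1}$. Among the $q$-element subsets of $B$, it is nonzero only at $B\setminus Y$. Evaluation at these subsets is therefore onto. Their number equals $\dim\mathcal P_{m-1}$, so evaluation is also injective.
\end{IEEEproof}

Let the entries of $\bo f(\xi)$ form a basis of $\mathcal P_m$. Identify $\bo X$ with $F(z;\xi)=\bo v(z)^T\bo X\bo f(\xi)$, and let $a=b(m+q)\le M-q$. Let $\cX$ correspond to the polynomials
\begin{equation}
F(z;\xi)=Q(z;\xi)\prod_{i=1}^q(z-\xi_i)
\end{equation}
where $Q$ has degree less than $a$ in $z$ and coefficients in $\mathcal P_{m-1}$. The dimension of $\cX$ is $S=a\binom{m+q-1}{q}$.

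We serve $K'=b\binom{m+q}{r}$ users with $r$ streams each, and note that $rK'=S$. Let $z_{k,-i}$ be the $q$ paths of user $k$ other than $z_{k,i}$. The $i$th stream of user $k$ uses the filter $\bo f(z_{k,-i})$ and is carried by path $i$. Condition C1 holds because $F(z;\xi)=0$ whenever $z$ is one of the $\xi_j$. The symbol carried by the stream is $Q(z_{k,i};z_{k,-i})$ times a factor that is almost surely nonzero. Condition C2 thus holds if the $S\times S$ map
\begin{equation}\label{eq:sq}
Q\mapsto\big(Q(z_{k,i};z_{k,-i})\big)_{k,i}
\end{equation}
is invertible. Its determinant is a polynomial in the $z_{k,i}$. A nonzero polynomial is nonzero at almost every point whose coordinates lie on the unit circle. It therefore suffices to find one choice of the $z_{k,i}$ for which \eqref{eq:sq} is injective.

Take $a$ distinct numbers and split them into $b$ groups of size $m+q$. Assign one user to each $r$-element subset of each group. Suppose that $Q$ lies in the kernel of \eqref{eq:sq}, and let $z$ be one of the $a$ numbers. Then $Q(z;\cdot)$ vanishes at all $q$-element subsets of the other $m+q-1$ numbers in the group of $z$. By Lemma~\ref{lm:cy}, $Q(z;\cdot)=0$. This holds for $a$ values of $z$, so $Q=0$.

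Lemma~\ref{lm:code} now gives $D\ge S/\tau=am/(m+q)=bm$.

\section{Proof of Theorem~\ref{th:two}}\label{app:two}

\emph{Upper bound.} Corollary~\ref{co:finite} and $\lfloor M/2\rfloor\ge(M-1)/2$ give
\begin{equation}
D\le\frac{2KM}{2K+M-1}=\Phi+\frac{\Phi}{2K+M-1}\le\Phi+\frac12
\end{equation}
where the last step uses $\Phi\le(2K+M)/4$.

\emph{Parameters.} The lower bound is negative if $M<2\tau$, so we assume $M\ge2\tau$. Let $x=2K/M\ge1$, so that $\Phi=Mx/(x+1)$. Define
\begin{equation}
\rho=\Big\lceil\frac{\tau}{x+1}\Big\rceil,\quad b=\tau-\rho,\quad c=\Big\lfloor\frac{M-\tau+1}{2\rho}\Big\rfloor
\end{equation}
and $a=2\rho c$. Since $\tau$ is even, $\rho\le\tau/2\le b$, and hence $c\ge1$. Moreover $b/\rho\le x$, so $bc\le bM/(2\rho)\le K$. We serve $bc$ users with $2\rho$ streams each.

\emph{The code.} Let $\omega=e^{2\pi\jmath/b}$ and $p(y)=\prod_{i=0}^{\rho-1}(y-\omega^i)$. Let $\bo f(\xi)=[1,\xi,\ldots,\xi^{\tau-1}]^T$, and identify $\bo X$ with $F(z,\xi)=\bo v(z)^T\bo X\bo f(\xi)$. Let $\cX$ correspond to the functions
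\begin{equation}\label{eq:Ftwo}
F(z,\xi)=z^{\tau-1}\,p(\xi/z)\,Q(z,\xi/z)
\end{equation}
where $Q(z,y)$ is a polynomial of degree less than $a$ in $z$ and less than $b$ in $y$. The terms of \eqref{eq:Ftwo} are multiples of $z^{\tau-1-j+l}\xi^j$ with $0\le j<\tau$ and $0\le l<a$. Since $\tau+a-2\le M-1$, each such $F$ corresponds to a matrix $\bo X\in\C^{M\times\tau}$.

For $i=0,\ldots,\rho-1$, a user with paths $z_1,z_2$ applies the filter $\bo f(\omega^iz_1)$ and receives a stream over path $2$. It also applies $\bo f(\omega^iz_2)$ and receives a stream over path $1$. Condition C1 holds because $F(z,\omega^iz)=0$ for all $z$. Up to factors that are almost surely nonzero, the $2\rho$ symbols of this user are
\begin{equation}\label{eq:pts}
Q(z_2,\omega^iz_1/z_2)\quad\text{and}\quad Q(z_1,\omega^iz_2/z_1),\qquad 0\le i<\rho .
\end{equation}
The total number of streams is $2\rho bc=ab$, which is the number of coefficients of $Q$. The determinant of the resulting square evaluation map is a Laurent polynomial in the paths. As in Appendix~\ref{app:ula}, C2 holds almost surely if the map is injective for one choice of nonzero paths.

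\emph{An injective configuration.} Let $\zeta=e^{\pi\jmath/b}$, so that $\zeta^{-1}=\zeta\omega^{-1}$. For each $j\in\{0,\ldots,b-1\}$, give $c$ of the users the ratio $z_1/z_2=\zeta\omega^j$. None of these ratios equals one, so we can choose all $2bc$ paths to be distinct. For a user with index $j$, the second arguments in \eqref{eq:pts} are
\begin{equation}
\zeta\omega^{j+i}\quad\text{and}\quad\zeta\omega^{-1-j+i},\qquad 0\le i<\rho .
\end{equation}
Fix $y\in\{\zeta,\zeta\omega,\ldots,\zeta\omega^{b-1}\}$. For each $i$ and each of the two types, exactly one $j$ produces $y$. Thus $y$ occurs in $2\rho c=a$ evaluations. Since $\rho\le b$, a given path is the first argument of at most one of them. These $a$ evaluations therefore have distinct first arguments. If all evaluations vanish, then $Q(\cdot,y)=0$ for $b$ different values of $y$, and so $Q=0$.

\emph{The DoF.} We have $a\ge M-\tau+2-2\rho\ge M-2\tau$ and $b/\tau\ge x/(x+1)-1/\tau\ge0$. Lemma~\ref{lm:code} gives
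\begin{equation}
D\ge\frac{ab}{\tau}\ge(M-2\tau)\Big(\frac{x}{x+1}-\frac1\tau\Big)\ge\Phi-2\tau-\frac M\tau .
\end{equation}
For $T=\infty$, the choice $\tau=2\lceil\sqrt M/2\rceil$ gives $D\ge\Phi-3\sqrt M-4$.

\end{document}
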